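\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\let\epsilon=\varepsilon
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal region for resonances as viscosity limits]{The optimal region for resonances as viscosity limits of exponentially decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest open set in which the eigenvalues of $-\Delta+V-i\epsilon x^2$ converge to resonances for all potentials with $|V(x)|\le Ce^{-2\gamma|x|}$, and we give the rate of convergence. For a generic real potential every point outside this set is a limit point of eigenvalues, which answers a question of Zworski. We also show that other absorbing potentials remove the restriction $\arg\lambda>-\pi/8$ and recover all resonances with $\Re\lambda>0$, $\Im\lambda>-\gamma$.
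\end{abstract}

\maketitle

\section{Introduction}

A common way to compute scattering resonances is to add a complex absorbing potential (CAP) to the Hamiltonian and follow the eigenvalues as its strength tends to zero -- see Seideman--Miller \cite{SM} and Riss--Meyer \cite{RM}. Zworski \cite{Zw} proved convergence for compactly supported potentials and the CAP $-i\epsilon x^2$. His theorem was carried over to dilation analytic potentials and black box perturbations by Xiong \cite{Xa,Xb}, to Wigner--von Neumann type potentials by Kameoka--Nakamura \cite{KN}, and to Stark Hamiltonians by Kameoka \cite{Ka}. Our starting point is Xiong's theorem \cite{Xi} on exponentially decaying potentials. We find the exact region in which its conclusion holds, and we use other CAPs to reach the resonances that it misses.

Let $P=-\Delta+V$ on $L^2(\RR^n)$, $n\ge1$, where $V$ may be complex valued and
\begin{equation}\label{decay}
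|V(x)|\le Ce^{-2\gamma|x|},\qquad \gamma>0 .
\end{equation}
The resonances of $P$ are the poles of the continuation of $e^{-\gamma|x|}(P-\lambda^2)^{-1}e^{-\gamma|x|}$ from the upper half-plane into $\Im\lambda>-\gamma$, see \S\ref{s:mero}. The regularized operator
\[
P_\epsilon=-\Delta+V-i\epsilon x^2,\qquad\epsilon>0,
\]
has discrete spectrum. Xiong showed that the square roots of its eigenvalues converge to the resonances in $\Re\lambda>0$, $\Im\lambda>-\gamma$, $\arg\lambda>-\pi/8$.

To describe the optimal region we use the variable $z=\lambda^2$. Put
\[
\cQ=\{\Re z>0>\Im z\},\qquad \cR=e^{-i\pi/4}[0,\infty).
\]
For $z\notin\cR$ let $\lambda(z)$ be the square root with $-\pi/8<\arg\lambda(z)<7\pi/8$. The symbol $\sqrt{\ \cdot\ }$ always means the principal branch. Define
\begin{equation}\label{Gamma}
\begin{gathered}
S(z,r)=-\Im\int_0^r\sqrt{z+is^2}\,ds,\qquad c(z)=-\frac\pi2\Im(e^{i\pi/4}z),\qquad c_\pm=\max(\pm c,0),\\
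\Gamma(z)=\sup_{r>0}\frac{2S(z,r)-c_+(z)}{2r}\quad(z\in\cQ),\qquad \Gamma(z)=0\quad(z\notin\cQ),
\end{gathered}
\end{equation}
and
\[
\cB_\gamma=\cR\cup\{z:\Gamma(z)\ge\gamma\}\quad(\gamma>0),\qquad \cB_0=\overline\cQ .
\]
The function $\Gamma$ is continuous and homogeneous of degree $1/2$. In $\cQ$ it equals $-\Im\sqrt z$ on and above the ray $\cR$, and $0<\Gamma<-\Im\sqrt z$ below the ray. So $\cB_\gamma$ consists of the ray and an unbounded region that extends to both sides of it.

\begin{thm}\label{t:conv}
Assume \eqref{decay}. As $\epsilon\to0+$, the eigenvalues of $P_\epsilon$ converge, uniformly on compact subsets of $\CC\setminus\cB_\gamma$ and with multiplicities, to the points $z$ for which $\lambda(z)$ is a resonance. At a resonance of multiplicity $m$ the error is $\cO(\epsilon^{1/m})$, and the mean of the $m$ eigenvalues has a complete asymptotic expansion in powers of $\epsilon$.
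\end{thm}

The theorem of \cite{Xi} is the convergence statement in the part $-\pi/4<\arg z<\pi$ of this region. The main addition to the region lies below the ray, in $\cQ$, where the resolvent of $-\Delta-i\epsilon x^2$ is exponentially large. No further point can be added. To state this, let $\mathcal L(V)$ be the set of all limits of sequences $z_k\in\sigma(P_{\epsilon_k})$ with $\epsilon_k\to0+$.

\begin{thm}\label{t:opt}
Let $\gamma\ge0$, and let $\varphi\ge0$ be continuous on $\RR^n$ with $\varphi(x)/|x|\to2\gamma$ as $|x|\to\infty$. Let $\mathcal X$ be the Banach space of real continuous $V$ such that $e^{\varphi}V\to0$ at infinity, with norm $\|e^\varphi V\|_\infty$. Then $\mathcal L(V)\supset\cB_\gamma$ for all $V$ in a dense $G_\delta$ subset of $\mathcal X$. If $\gamma>0$, then for these $V$
\[
\mathcal L(V)=\cB_\gamma\cup\{z\notin\cB_\gamma:\lambda(z)\text{ is a resonance}\}.
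\]
\end{thm}

Zworski \cite[Example 4]{Zw} asked for a Schr\"odinger operator for which the limit set is not discrete (apart from $\cR$, which is present already for $V=0$). His candidate $\sin x/x$ was shown in \cite{KN} to have a discrete limit set near the positive axis, away from thresholds. Theorem \ref{t:opt} shows that such operators are generic, although it does not exhibit a particular one. The case $\gamma=0$, for instance $\varphi=|x|/\log(2+|x|)$, shows that under any subexponential decay condition the limit set generically contains the whole quadrant $\overline\cQ$.

By Theorem \ref{t:conv}, the quadratic CAP does not detect the resonances with $\arg\lambda<-\pi/8$. Our last result recovers them. It also allows a long range term. Suppose that
\begin{equation}\label{sum}
V=V_1+V_2,\qquad V_1\text{ satisfies \eqref{decay}},\qquad V_2\in L^\infty(\RR^n),
\end{equation}
and that, for some $r_0>0$ and $0<\theta_1\le\pi/2$, the functions $r\mapsto V_2(ry)$, $|y|=1$, extend holomorphically to $\{|r|>r_0,\ |\arg r|<\theta_1\}$, where they are bounded and tend to $0$ at infinity, uniformly in $y$. Resonances of such sums were studied, under other hypotheses, by Sigal \cite{Si}, Cycon \cite{Cy}, Balslev \cite{Ba} and Nakamura \cite{Na}. The continuation of the weighted resolvent that we need is obtained in \S\ref{s:other}.

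\begin{thm}\label{t:strip}
Assume \eqref{sum}. Let $\nu=\nu(\epsilon)>0$ and $\alpha=\alpha(\epsilon)\in(0,\pi)$ have finite limits $\nu_0\ge0$ and $\alpha_0>0$ as $\epsilon\to0+$. Then the square roots of the eigenvalues of $-\Delta+V+\epsilon e^{-i\alpha}|x|^\nu$ converge to the resonances of $P$, with multiplicities, uniformly on compact subsets of
\begin{equation}\label{sector}
\Im\lambda>-\gamma,\qquad-\min\Big(\theta_1,\frac{\alpha_0}{2+\nu_0}\Big)<\arg\lambda<\frac\pi2 .
\end{equation}
In particular, under \eqref{decay}, the CAP $-\epsilon e^{i\epsilon}|x|^\epsilon$ recovers all resonances with $\Re\lambda>0$, $\Im\lambda>-\gamma$.
\end{thm}

Under \eqref{decay}, the purely imaginary CAP $-i\epsilon|x|^\epsilon$ reaches $\arg\lambda>-\pi/4$. No purely imaginary CAP can do better, since for $V\ge0$ its eigenvalues have $\Re z\ge0$. Monomial CAPs and expansions in their strength already appear in \cite{RM}. For compactly supported $V$, the effect of the phase $\alpha$ when $\nu=2$ is noted in \cite[Remark 4]{Zw}.

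As in \cite{Zw,Xi}, convergence is deduced from resolvent estimates by the Gohberg--Sigal--Rouch\'e theorem. The estimates are obtained differently. In \S\ref{s:davies} the Fourier side distortion of \cite{Xi} is replaced by a choice of contour in Mehler's formula, which gives lower bounds as well as upper bounds. For Mehler's formula in this setting see Boulton \cite{Bo} and Viola \cite{Vi}. In \S\ref{s:opt} we borrow a finite rank determinant from Hager--Sj\"ostrand \cite{HS}, and the use of complex symmetry for multiplicative perturbations from Sj\"ostrand \cite{Sj}. In \S\ref{s:other} we use complex scaling with a time dependent angle.

\medskip\noindent
{\bf Notation.} We write $h=\sqrt\epsilon$ and $e_\gamma=e^{-\gamma|x|}$, and $\chi_\rho$ is the indicator function of $\{|x|\le\rho\}$. Functions are identified with multiplication operators. Unmarked norms are $L^2$ norms or operator norms on $L^2$. Constants $C$ are independent of $\epsilon$, which is always assumed small.

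\section{Meromorphic continuation}\label{s:mero}

Write $V=e_\gamma qe_\gamma$ with $q\in L^\infty$, and let $R_0(\lambda)=(-\Delta-\lambda^2)^{-1}$ for $\Im\lambda>0$. It is known (see \cite{Fr}, \cite[\S1]{Ga}, \cite[\S2]{Xi}) that $K_0(\lambda)=e_\gamma R_0(\lambda)e_\gamma$ continues to a holomorphic family of compact operators in
\[
\Lambda_\gamma=\{\Im\lambda>0\}\cup\{\Re\lambda>0,\ \Im\lambda>-\gamma\}.
\]
For $\Im\lambda\gg1$ the resolvent identity gives
\begin{equation}\label{cont}
e_\gamma(P-\lambda^2)^{-1}e_\gamma=K_0(I+qK_0)^{-1},
\end{equation}
and analytic Fredholm theory continues this meromorphically to $\Lambda_\gamma$. Since $(I+qK_0)^{-1}=I-qK_0(I+qK_0)^{-1}$, the resonances are the points where $I+qK_0$ is not invertible.

The multiplicity of a holomorphic, generically invertible Fredholm family $F$ at a point is $\frac1{2\pi i}\tr\oint F^{-1}dF$, taken over a small circle. The multiplicity of a resonance is that of $I+qK_0$. We use the following facts from Gohberg--Sigal theory \cite{GS}, \cite[\S C.4]{DZ}. Multiplicities are unchanged by holomorphic invertible factors, and they bound the order of the pole of $F^{-1}$. If $\|F^{-1}(\tilde F-F)\|<1$ on the boundary of a disc, then $F$ and $\tilde F$ have the same total multiplicity in the disc (Rouch\'e's theorem). Also, $I+AB$ and $I+BA$ have the same multiplicities, because both are Schur complements of $\left(\begin{smallmatrix}I&-A\\B&I\end{smallmatrix}\right)$. In particular our definition agrees with the one in \cite{Xi}.

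The terms of the formal perturbation series in $\epsilon$ can be continued as well.

\begin{lem}\label{l:coef}
For each $j\ge0$, the family $A_j(\lambda)=i^je_\gamma R_0(\lambda)(x^2R_0(\lambda))^je_\gamma$ continues holomorphically from $\Im\lambda>0$ to $\Lambda_\gamma$.
\end{lem}

\begin{proof}
Let $R=R_0(\lambda)$, $D=-i\partial$, and let $1_l$ be the $l$-th unit multi-index. The Fourier transform gives
\[
[x_l,D^\sigma R^k]=i\sigma_lD^{\sigma-1_l}R^k-2ikD^{\sigma+1_l}R^{k+1}.
\]
Hence the span of the operators $x^\alpha D^\sigma R^k$ with $|\sigma|<k$ is stable under right multiplication by $x_l$ and by $R$, and it contains $R(x^2R)^j$. Solving the same identity for its last term shows, by induction on $|\sigma|$, that each of these operators is a combination of terms $x^\alpha R^kx^\beta$, $k\ge1$, with coefficients independent of $\lambda$. Finally $(k-1)!\,R^k=\partial_z^{k-1}R$ with $z=\lambda^2$, and for $0<\gamma'<\gamma$
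\[
e_\gamma x^\alpha(\partial_z^{k-1}R)x^\beta e_\gamma=(x^\alpha e_{\gamma-\gamma'})\,\partial_z^{k-1}(e_{\gamma'}Re_{\gamma'})\,(x^\beta e_{\gamma-\gamma'})
\]
is holomorphic in $\Lambda_{\gamma'}$.
\end{proof}

We will use the following consequence of the three circles theorem. Let $U\subset\CC$ be open and connected, $D_1\subset U$ a closed disc and $L\subset U$ compact. There are a compact $L'\subset U$ and $\vartheta\in(0,1)$ such that every holomorphic function $F$ from $U$ to a Banach space satisfies
\begin{equation}\label{three}
\sup_L\|F\|\le\big(\sup_{D_1}\|F\|\big)^\vartheta\big(\sup_{L'}\|F\|\big)^{1-\vartheta}.
\end{equation}

\section{Resolvent estimates for the Davies harmonic oscillator}\label{s:davies}

Let $H_\epsilon=-\Delta-i\epsilon x^2$ and $\omega=he^{-i\pi/4}$. The spectrum of $H_\epsilon$ consists of the eigenvalues $E_\alpha=\omega(2|\alpha|+n)\in\cR$, $\alpha\in\mathbb N_0^n$, see Davies \cite{Da}. The eigenfunctions $\psi_\alpha$ are Hermite polynomials in $\sqrt\omega\,x$ times $e^{-\omega x^2/2}$. They have parity $(-1)^{|\alpha|}$, and their span is dense. For $z\notin\cR$ put
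\[
R_\epsilon(z)=(H_\epsilon-z)^{-1},\qquad K_\epsilon(z)=e_\gamma R_\epsilon(z)e_\gamma .
\]

We write Mehler's formula in the variable $w=e^{i\pi/4}\tanh\omega t$. For $w=a-ib\ne0$ with $a,b\ge0$, let $M(w)$ have the kernel
\begin{equation}\label{mehler}
\Big(\frac{h(w^{-1}+iw)}{4\pi}\Big)^{n/2}\exp\Big(\frac{ihw}4(x+y)^2-\frac h{4w}(x-y)^2\Big),
\end{equation}
and let $\ell(w)=\int_0^w(1+is^2)^{-1}ds$, so that $t=\ell(w)/h$. In this quadrant $|1+iw^2|^2=1+4ab+|w|^4$. Hence $\ell'=\cO((1+|w|)^{-2})$, and $\ell$ is bounded and has the limit $\ell_\infty=\frac\pi2e^{-i\pi/4}$ at infinity. Note that $\Re(z\ell_\infty)=-c(z)$. Mehler's formula, extended to complex $\omega$ by analytic continuation of a Gaussian integral, states that
\begin{equation}\label{mehler2}
M(w)\psi_\alpha=e^{-E_\alpha\ell(w)/h}\psi_\alpha,\qquad w>0 .
\end{equation}

\begin{prop}\label{p:gauss}
For $w>0$ we have $\|M(w)\|\le1$. For $w=a-ib$ as above and $\rho_1,\rho_2>0$,
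\[
\|\chi_{\rho_1}M(w)\chi_{\rho_2}\|\le e^{hb(\rho_1+\rho_2)^2/4}.
\]
\end{prop}

\begin{proof}
Let $p_j=\rho_j/(\rho_1+\rho_2)$. It suffices to show that $e^{-hbx^2/4p_1}M(w)e^{-hbx^2/4p_2}$ is a contraction. Its kernel has the form
\[
(G/\pi)^{n/2}\exp(-Ax^2+2Gx\cdot y-By^2),\qquad G=h(w^{-1}+iw)/4,\quad \Re G\ge0 .
\]
The real part of the exponent is nonpositive, because $\Re w^{-1}\ge0$ and $(x+y)^2\le x^2/p_1+y^2/p_2$. So there is $\kappa>0$ with $\Re A\ge\kappa\Re G$ and $\Re B\ge\kappa^{-1}\Re G$. Write the exponent as
\[
-(A-\kappa G)x^2-G(\kappa^{1/2}x-\kappa^{-1/2}y)^2-(B-\kappa^{-1}G)y^2 .
\]
The outer terms give multipliers bounded by $1$. The middle term, with the prefactor, gives the contraction $e^{\Delta/4G}$ composed with two unitary dilations.
\end{proof}

Let $\Theta u(x)=u(-x)$. Since $e^{-E_\alpha\ell_\infty/h}=i^n(-1)^{|\alpha|}$, applying both sides to $\psi_\alpha$ and using \eqref{mehler2} proves that
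\begin{equation}\label{J}
(I-\mu\Theta)R_\epsilon(z)=J(z):=\frac1h\int_0^\infty e^{z\ell(w)/h}M(w)\ell'(w)\,dw,\qquad \mu=i^ne^{z\ell_\infty/h}.
\end{equation}
Here $|\mu|=e^{-c(z)/h}$. We next choose a contour for this integral. For $z\in\cQ$ and $0<r\le r_*:=|\Im z|^{1/2}$ put
\[
f_r(w)=z\ell(w)+ir^2w,\qquad w_r=r^{-1}\sqrt{z+ir^2}=a_r-ib_r .
\]
Then $a_r>0$, $b_r\ge0$ and $b_{r_*}=0$. Let $\mathcal C_r$ run vertically from $0$ to $-ib_r$, and then horizontally through $w_r$ to infinity.

\begin{prop}\label{p:contour}
We have $f_r'(w_r)=0$ and $\Re f_r(w_r)=2S(z,r)-c(z)$. On the horizontal part of $\mathcal C_r$, the function $\Re f_r$ increases strictly to a nondegenerate maximum at $w_r$ and then decreases strictly. On the vertical part it is maximal at an endpoint.
\end{prop}

\begin{proof}
The first claim follows from $1+iw_r^2=iz/r^2$. It implies that $\frac d{dr}f_r(w_r)=2irw_r=2i\sqrt{z+ir^2}$. As $f_r(w_r)\to z\ell_\infty$ for $r\to0$, the second claim follows. For $w=a-ib$ we compute
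\[
\partial_a\Re f_r=\frac{(1+2ab)\Re z+(a^2-b^2)\Im z}{|1+iw^2|^2},\qquad
\partial_b\Re f_r\big|_{a=0}=\frac{\Im z+b^2\Re z+r^2(1+b^4)}{1+b^4}.
\]
The first numerator is a concave quadratic in $a$ which is positive at $a=0$. It therefore has exactly one positive root, which is simple, and for $b=b_r$ this root is $a_r$. The second numerator is increasing in $b\ge0$, so it can change sign only from negative to positive.
\end{proof}

\begin{prop}\label{p:Gamma}
The function $\Gamma$ is continuous on $\CC$, and $\Gamma(tz)=t^{1/2}\Gamma(z)$ for $t>0$. In $\cQ$ we have $0<\Gamma\le-\Im\sqrt z$, with equality exactly where $c\le0$. For $\gamma>0$ the set $\CC\setminus\cB_\gamma$ is open and connected, and $\lambda(z)\in\Lambda_\gamma$ on it.
\end{prop}

\begin{proof}
Homogeneity follows from $S(tz,t^{1/2}r)=tS(z,r)$. For $z\in\overline\cQ$ the function $S(z,\cdot)$ is concave, has slope $-\Im\sqrt z$ at $0$, is maximal at $r_*$, and satisfies $S/r\to-\infty$. This gives the upper bound and the case of equality. Proposition \ref{p:contour} with $r=r_*$ gives $2S(z,r_*)-c(z)>\Re f_{r_*}(0)=0$, so $\Gamma>0$ in $\cQ$.

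The supremum in \eqref{Gamma} makes sense on $\overline\cQ$, and it is lower semicontinuous. Where $c\le0$ it is also upper semicontinuous, by the upper bound. Where $c>0$ it is continuous, since locally $r$ may be restricted to a compact subset of $(0,\infty)$. It vanishes on $\partial\cQ$: on $[0,\infty)$ the initial slope is $0$, and for $z=-iE$, $E>0$, we have $2S(z,r_*)=\pi E/(2\sqrt2)=c(z)$. Thus $\Gamma$ is continuous.

Each point of $\CC\setminus\cB_\gamma$ is joined radially, within that set, to the slit disc $\{|z|<\gamma^2\}\setminus\cR$. Finally, $\Im\lambda(z)<0$ only in the part of $\cQ$ above the ray, and there $\Im\lambda(z)=-\Gamma(z)$.
\end{proof}

The next lemma shows that $\Gamma(z)$ is the critical rate for exponential weights.

\begin{lem}\label{l:main}
Let $L\subset\CC\setminus\cR$ be compact and $\gamma'>\max_L\Gamma$. For $z\in L$ and $\rho_1,\rho_2>0$,
\begin{equation}\label{upper}
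\|R_\epsilon(z)\|\le e^{C/h},\qquad\|\chi_{\rho_1}R_\epsilon(z)\chi_{\rho_2}\|\le Ch^{-1}e^{\gamma'(\rho_1+\rho_2)} .
\end{equation}
Conversely, if $z\notin\cR$ and $\Gamma(z)>\gamma$, then
\begin{equation}\label{lower}
\|K_\epsilon(z)\|\ge e^{1/(Ch)} .
\end{equation}
\end{lem}

\begin{proof}
1. The numerical range of $H_\epsilon$ lies in $\overline\cQ$, so $\|R_\epsilon(z)\|\le1/h$ if $\dist(z,\cQ)\ge h$. At the other points of $L$, $|c(z)|$ is bounded below, and therefore
\begin{equation}\label{mu}
\|(I-\mu\Theta)^{-1}\|\le Ce^{-c_-(z)/h}.
\end{equation}
The first bound in \eqref{upper} now follows from \eqref{J}, since $\ell$ is bounded.

2. Let $z\in L\cap\cQ$ and $r=\min(r_*,h(\rho_1+\rho_2)/2)$. By Proposition \ref{p:gauss} and the decay of $\ell'$, the contour in $\chi_{\rho_1}J(z)\chi_{\rho_2}$ can be moved to $\mathcal C_r$. On $\mathcal C_r$ we have
\[
\|e^{z\ell(w)/h}\chi_{\rho_1}M(w)\chi_{\rho_2}\|\le e^{\Re f_r(w)/h}.
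\]
(When $r=r_*$ this holds because $b=0$ on the contour.) The integral of $|\ell'|$ over $\mathcal C_r$ is bounded uniformly. By Proposition \ref{p:contour} and \eqref{Gamma},
\[
\sup_{\mathcal C_r}\Re f_r=\max(0,2S(z,r)-c(z))\le c_-(z)+2r\Gamma(z).
\]
Since $\Theta$ commutes with the cutoffs, \eqref{J} and \eqref{mu} give the second bound in \eqref{upper}. If $z\notin\cQ$ and $\dist(z,\cQ)<h$, we use the contour belonging to a point $z'\in\cQ$ with $|z-z'|<h$. As $\ell$ is bounded, this changes only the constant.

3. Suppose that $z\notin\cR$ and $\Gamma(z)>\gamma$. Fix $r\in(0,r_*)$ with $2S(z,r)-c_+(z)>2\gamma r$. Then $\Re f_r(w_r)>0$. By Proposition \ref{p:contour}, if $\mathcal I$ is a short horizontal interval centred at $w_r$, then $\Re f_r\le\Re f_r(w_r)-\eta$ on $\mathcal C_r\setminus\mathcal I$ for some $\eta>0$. Let $\chi$ be the indicator function of the unit ball centred at $x_0=(r/h,0,\dots,0)$. By Proposition \ref{p:gauss} with $\rho_1=\rho_2=r/h+1$, the contribution of $\mathcal C_r\setminus\mathcal I$ to $\chi J(z)\chi$ has norm at most $Ch^{-1}e^{(\Re f_r(w_r)-\eta)/h}$. By \eqref{mehler} and Laplace's method, the contribution of $\mathcal I$ has, at $(x_0+x,x_0+y)$, the kernel
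\begin{multline*}
h^{\frac n2-1}\int_{\mathcal I}e^{f_r(w)/h}e^{irw(x_1+y_1)+\cO(h)}\Big(\frac{w^{-1}+iw}{4\pi}\Big)^{n/2}\ell'(w)\,dw\\
=h^{\frac{n-1}2}e^{f_r(w_r)/h}\big(c_0e^{irw_r(x_1+y_1)}+o(1)\big),
\end{multline*}
with $c_0\ne0$, uniformly for $|x|,|y|\le1$. Hence $\|\chi J(z)\chi\|\ge C^{-1}h^{(n-1)/2}e^{(2S(z,r)-c(z))/h}$. Now $e_\gamma J(z)e_\gamma=(I-\mu\Theta)K_\epsilon(z)$ and $1+|\mu|\le2e^{c_-(z)/h}$. It follows that
\[
\|K_\epsilon(z)\|\ge C^{-1}h^{(n-1)/2}e^{(2S(z,r)-c_+(z)-2\gamma r)/h},
\]
which proves \eqref{lower}.
\end{proof}

The loss $h^{-1}$ in \eqref{upper} can be removed by interpolation.

\begin{lem}\label{l:exp}
For every $N$, locally uniformly in $z\in\CC\setminus\cB_\gamma$ and in operator norm,
\[
K_\epsilon(z)=\sum_{j<N}\epsilon^jA_j(\lambda(z))+\cO(\epsilon^N).
\]
\end{lem}

\begin{proof}
Let $F_N$ be the remainder. It is holomorphic in $\CC\setminus\cB_\gamma$ by Lemma \ref{l:coef} and Proposition \ref{p:Gamma}. Decompose both weights into shells of unit width and apply \eqref{upper} with $\gamma'<\gamma$. This gives $F_N=\cO_N(h^{-1})$ locally uniformly.

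Let $D_1$ be a closed disc in $\Re z<0$. There $R_\epsilon=\cO(1)$, and $R_0$ is bounded on every space $(1+|x|)^{-k}L^2$. Iterating $R_\epsilon=R_0+i\epsilon R_\epsilon x^2R_0$ shows that $F_N=\cO_N(\epsilon^N)$ on $D_1$. By \eqref{three}, $F_N=\cO_N(\epsilon^{N\vartheta-1/2})$ on any given compact set, with $\vartheta>0$ independent of $N$. Apply this with $N$ replaced by a much larger integer and move the extra terms into the remainder.
\end{proof}

\section{Eigenvalues of the regularized operator}\label{s:eig}

The eigenvalues can be described in the same way as the resonances. The following is \cite[Lemma 3]{Xi} in a slightly more general form.

\begin{lem}\label{l:BS}
Let $H$ be a closed operator with compact resolvent, let $q\in L^\infty$, and put $K(z)=e_\gamma(H-z)^{-1}e_\gamma$. Suppose that $H+e_\gamma qe_\gamma$ has nonempty resolvent set. Then its eigenvalues outside $\sigma(H)$ are the points where $I+qK(z)$ is not invertible, and the algebraic multiplicities agree with the multiplicities of $I+qK$. At the other points outside $\sigma(H)$,
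\begin{equation}\label{wood}
(H+e_\gamma qe_\gamma-z)^{-1}=(H-z)^{-1}-(H-z)^{-1}e_\gamma(I+qK(z))^{-1}qe_\gamma(H-z)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
With $A=e_\gamma$ and $B=qe_\gamma(H-z)^{-1}$ we have $H+e_\gamma qe_\gamma-z=(I+AB)(H-z)$ and $BA=qK$. The multiplicity of the left side, as a family of operators from the domain of $H$ to $L^2$, is the trace of the spectral projection. The first assertion now follows from the facts recalled in \S\ref{s:mero}. Formula \eqref{wood} follows from $(I+AB)^{-1}=I-A(I+BA)^{-1}B$.
\end{proof}

\section{Proof of convergence}\label{s:conv}

Theorem \ref{t:conv} is contained in the following statement.

\begin{thm}\label{t:precise}
Let $\Omega\Subset\CC\setminus\cB_\gamma$ be open, with no resonances on $\lambda(\partial\Omega)$. Let $z_j$ be the finitely many points of $\Omega$ for which $\lambda(z_j)$ is a resonance. Denote by $m_j$ its multiplicity, and by $p_j\le m_j$ the order of the pole of $(I+qK_0)^{-1}$ there. There is $C_0$ such that, for small $\epsilon$, all eigenvalues of $P_\epsilon$ in $\Omega$ lie in the discs $|z-z_j|<C_0\epsilon^{1/p_j}$, and the $j$-th disc contains exactly $m_j$ of them. Their mean has an asymptotic expansion $z_j+\sum_{k\ge1}z_{j,k}\epsilon^k$.
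\end{thm}

\begin{proof}
We abbreviate $K_0(\lambda(z))$ to $K_0$. On $\overline\Omega$ we have $\|(I+qK_0)^{-1}\|\le C(1+\sum_j|z-z_j|^{-p_j})$, and $K_\epsilon-K_0=\cO(\epsilon)$ by Lemma \ref{l:exp}. So if $C_0$ is large and $\epsilon$ is small, then
\[
\|(I+qK_0)^{-1}q(K_\epsilon-K_0)\|<1
\]
on $\overline\Omega$ outside the discs. Lemma \ref{l:BS} and Rouch\'e's theorem give the location and the number of the eigenvalues.

Choose $F$ of finite rank with $\|qK_0(\lambda(z_j))-F\|<1/2$. In a fixed neighbourhood of $z_j$ the operator $I+qK_\epsilon-F$ is invertible. The eigenvalues there are the zeros, with multiplicities, of
\[
d_\epsilon(z)=\det\big(I+F(I+qK_\epsilon(z)-F)^{-1}\big).
\]
This determinant can be computed on the range of $F$, so by Lemma \ref{l:exp} it has a complete expansion in $\epsilon$. The same is then true of the sum of its zeros, $\frac1{2\pi i}\oint z\,d_\epsilon'(z)d_\epsilon(z)^{-1}dz$.
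\end{proof}

\noindent
{\bf Remark.} The order $\epsilon$ cannot be improved. If $V$ is real, a normalized eigenfunction $\psi$ of $P_\epsilon$ with eigenvalue $z\in\Omega$ has $\|\nabla\psi\|\le C$. The uncertainty principle gives $-\Im z=\epsilon\|x\psi\|^2\ge\epsilon/C$. So the error at a negative eigenvalue of $P$ is at least $\epsilon/C$.

\section{Proof of optimality}\label{s:opt}

We first show that a polynomial bound on the weighted resolvent must hold in any disc into which small real perturbations cannot bring an eigenvalue. Fix $\gamma_1>0$ and a bounded, compactly supported $V_0=e_{\gamma_1}^2q_0$. Put
\[
P_\epsilon^q=H_\epsilon+V_0+e_{\gamma_1}^2q,\qquad G_\epsilon(z)=e_{\gamma_1}(P_\epsilon^0-z)^{-1}e_{\gamma_1}.
\]
In this section $K_\epsilon$, $K_0$ and $A_j$ are formed with the weight $e_{\gamma_1}$. Off the ray, $G_\epsilon=K_\epsilon(I+q_0K_\epsilon)^{-1}$.

\begin{prop}\label{p:temp}
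Let $D$ be an open disc that is not contained in $\cB_{\gamma_1}$. Suppose there is $\delta>0$ such that $\sigma(P_\epsilon^q)\cap D=\emptyset$ for all $\epsilon<\delta$ and all real $q$ with $\|q\|_\infty\le\delta$. Then for each compact $L\subset D$ there is $C$ with $\|G_\epsilon(z)\|\le h^{-C}$ on $L$.
\end{prop}

\begin{proof}
1. Let $\Pi$ be the spectral projection of $-\Delta+\epsilon x^2$ onto $[0,E]$. Its rank is $\cO_E(h^{-n})$. Put $\tilde P^q=P_\epsilon^q+e^{-i\pi/4}E\Pi$. We have $\Re(e^{i\pi/4}H_\epsilon)=2^{-1/2}(-\Delta+\epsilon x^2)$. So for a large fixed $E$, all $z\in D$ and all complex $q$ with $\|q\|_\infty\le1$, we get $\Re e^{i\pi/4}(\tilde P^q-z)\ge1$, and thus $\|(\tilde P^q-z)^{-1}\|\le1$. The determinant
\[
d(z,q)=\det\big(I-e^{-i\pi/4}E\Pi(\tilde P^q-z)^{-1}\big)
\]
is holomorphic in $(z,q)$, and it vanishes exactly when $z\in\sigma(P_\epsilon^q)$. Moreover,
\begin{equation}\label{det}
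\log|d|\le Ch^{-n},\qquad 1/d=\det\big(I+e^{-i\pi/4}E\Pi(P^q_\epsilon-z)^{-1}\big).
\end{equation}

2. Choose a closed disc $D_1\subset D\setminus\cB_{\gamma_1}$ on which $I+q_0K_0(\lambda(z))$ is invertible. Decrease $\delta$ if necessary. By Lemma \ref{l:exp}, $(I+(q_0+q)K_\epsilon)^{-1}$ is then uniformly bounded on $D_1$ for complex $q$ with $\|q\|_\infty\le\delta$. By \eqref{wood} and \eqref{upper}, $\|(P_\epsilon^q-z)^{-1}\|\le e^{C/h}$ for these $z$ and $q$. Hence $|\log|d||\le Ch^{-n-1}$ there, by \eqref{det}. Put $F(z,q)=d(z,q)/d(z,0)$. The Borel--Carath\'eodory inequality on complex lines through $q=0$ gives
\begin{equation}\label{small}
|\log F(z,q)|\le Ch^{-n-1}\|q\|_\infty,\qquad z\in D_1,\quad\|q\|_\infty\le\delta/2,
\end{equation}
for the branch that vanishes at $q=0$.

3. By hypothesis $d(\cdot,0)$ has no zeros in $D$. Harnack's inequality for $Ch^{-n}-\log|d(\cdot,0)|$ shows that, locally uniformly in $D$,
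\begin{equation}\label{big}
|F(z,q)|\le\exp(Ch^{-n-1}),\qquad\|q\|_\infty\le1 .
\end{equation}
If $q$ is real and $\|q\|_\infty\le\delta/2$, then $\log F(\cdot,q)$ continues from $D_1$ to $D$. By \eqref{small}, \eqref{big} and the Borel--Carath\'eodory inequality, it is locally $\cO(h^{-n-1})$. Now \eqref{three} and \eqref{small} give $|\log F|\le Ch^{-n-1}\|q\|_\infty^\vartheta$ on $L$. With $t=h^{(n+2)/\vartheta}$ we conclude that
\begin{equation}\label{half}
|F(z,q)-1|\le1/2\qquad\text{for $z\in L$ and real $q$ with }\|q\|_\infty\le t .
\end{equation}

4. Fix $z\in L$, and let $G=G_\epsilon(z)$ and $s=\|G\|$. We may assume that $\tau:=ts/2\ge2$. Since $G$ is compact and equal to its transpose, there is $f\ne0$ with $Gf=s\bar f$ (compare \cite{GP}). Indeed, the antilinear map $Tg=\overline{Gg}$ satisfies $T^2=G^*G$. Choose $g\ne0$ with $T^2g=s^2g$, and take $f=Tg+sg$, or $f=ig$ if this vanishes.

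Let $q_*=-s^{-1}f/\bar f$, with $q_*=0$ where $f=0$. Then $\|q_*\|_\infty=1/s$ and $(I+q_*G)f=0$. By Lemma \ref{l:BS}, $z$ is an eigenvalue of $P_\epsilon^{q_*}$, so $F(z,q_*)=0$. Consider
\[
\Phi(\zeta)=F(z,\Re q_*+\zeta\Im q_*)-1,\qquad|\zeta|\le\tau,\quad\Im\zeta\ge0 .
\]
The second argument of $F$ has norm at most $(1+\tau)/s\le t$. So $|\Phi|\le1/2$ on the diameter by \eqref{half}, and $\log|\Phi|\le Ch^{-n-1}$ on the semicircle by \eqref{big}. The harmonic measure of the semicircle at the point $i$ is at most $C/\tau$. Since $|\Phi(i)|=1$, subharmonicity gives
\[
0\le-(1-C/\tau)\log2+Ch^{-n-1}/\tau .
\]
Thus $\tau\le Ch^{-n-1}$, that is, $s\le Ch^{-n-1}/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}]
For an open disc $D$ meeting $\cB_\gamma$ and for $k\ge1$, let $\mathcal U_{D,k}$ be the set of $V\in\mathcal X$ such that $P_\epsilon$ has an eigenvalue in $D$ for some $\epsilon<1/k$. This set is open, by stability of isolated eigenvalues. We will show that it is dense. Baire's theorem, applied with rational discs, then gives the first assertion. The second follows from Theorem \ref{t:conv}, because each $V\in\mathcal X$ satisfies \eqref{decay} with any rate smaller than $\gamma$.

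Suppose that $\mathcal U_{D,k}$ is not dense. Then it misses a ball centred at some compactly supported $V_0$. Let $\gamma_1>\gamma$. Since $e^\varphi e_{\gamma_1}^2$ is bounded, there is $\delta>0$ such that $\sigma(P_\epsilon^q)\cap D=\emptyset$ for $\epsilon<1/k$ and all real $q\in C_c(\RR^n)$ with $\|q\|_\infty\le\delta$. The same holds for all real $q\in L^\infty$ with $\|q\|_\infty\le\delta$. Indeed, approximate $q$ boundedly and almost everywhere by such functions. The resolvents are compact, so they converge in norm, and an eigenvalue in $D$ would persist.

By Proposition \ref{p:Gamma}, $D$ meets either $\{\Gamma>\gamma\}\setminus\cR$ or $\cR\setminus\{0\}$. We are free to replace $D$ by a smaller disc.

1. In the first case, let $D\subset\cQ\setminus\cR$ be centred at a point $z_0$ with $\gamma_1:=\Gamma(z_0)>\gamma$. By homogeneity $D$ contains points with $\Gamma<\gamma_1$, so Proposition \ref{p:temp} applies. It also contains a point $z$ with $\Gamma(z)>\gamma_1$. The resolvent identity gives
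\[
K_\epsilon=G_\epsilon+G_\epsilon q_0G_\epsilon+G_\epsilon q_0K_\epsilon q_0G_\epsilon .
\]
As $q_0$ has compact support, $q_0K_\epsilon(z)q_0=\cO(h^{-1})$ by \eqref{upper}. Hence $\|K_\epsilon(z)\|\le h^{-C}$, which contradicts \eqref{lower}.

2. In the second case, let $D\Subset\cQ$ be centred on $\cR$, and take $\gamma_1>\max(\gamma,\sup_D|z|^{1/2})$. Then $D\setminus\cR$ is disjoint from $\cB_{\gamma_1}$. Replacing $D$ by a smaller disc centred on $\cR$, we may assume that both operators $I+q_0K_0(\pm\sqrt z)$ are invertible on $\overline D$. Note that $\lambda(z)=\sqrt z$ above the ray and $\lambda(z)=-\sqrt z$ below it. Put
\[
K^N(z)=\sum_{j<N}\epsilon^jA_j(\sqrt z),\qquad G^N=K^N(I+q_0K^N)^{-1},\qquad G_0=K_0(I+q_0K_0)^{-1}.
\]
The difference $G_\epsilon-G^N$ is holomorphic in $D$. By Proposition \ref{p:temp} it is $\cO_N(h^{-C})$ on each compact subset, with $C$ independent of $N$. By Lemma \ref{l:exp} it is $\cO_N(\epsilon^N)$ on a disc above the ray. Taking $N$ large in \eqref{three} shows that $G_\epsilon(z)\to G_0(\sqrt z)$ throughout $D$.

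Below the ray, however, Lemma \ref{l:exp} gives $G_\epsilon(z)\to G_0(-\sqrt z)$. Since $K_0=G_0(I-q_0G_0)^{-1}$, it follows that $K_0(\lambda)=K_0(-\lambda)$ on an open set, and hence for all $\Re\lambda>0$, $-\gamma_1<\Im\lambda<0$. Letting $\Im\lambda\to0$ and using Stone's formula, we get $e_{\gamma_1}1_{[1,2]}(-\Delta)e_{\gamma_1}=0$. This is false.
\end{proof}

\section{Other absorbing potentials}\label{s:other}

We now prove Theorem \ref{t:strip}. The first step is to make the analytic part of $V$ small and globally analytic.

\begin{lem}\label{l:split}
Assume \eqref{sum}, and let $0<\theta_2<\theta_1$ and $\eta>0$. Then $V=W+e_\gamma qe_\gamma$, where $q\in L^\infty$ and the functions $r\mapsto W(ry)$, $|y|=1$, are holomorphic and bounded by $\eta$ in the sector $|\arg r|<\theta_2$.
\end{lem}

\begin{proof}
We suppress $y$; all bounds are uniform in it. Let $\chi$ be a smooth function of $|r|$, equal to $0$ for $|r|\le r_0+1$ and to $1$ for $|r|\ge r_0+2$. Let $g=V_2\bar\partial\chi$ in the sector and $g=0$ elsewhere in $\CC$. The function $v=e^{-2\gamma r}\big((\pi r)^{-1}*(e^{2\gamma r}g)\big)$ satisfies $\bar\partial v=g$ and $|v|\le Ce^{-2\gamma\Re r}$. So $\chi V_2-v$ is holomorphic and bounded in the sector, and tends to $0$ at infinity. Fix $p>1$ with $p\theta_2<\pi/2$, and put $W=(1-e^{-\delta r^p})(\chi V_2-v)$. This tends to $0$ uniformly as $\delta\to0+$, and $V-W=\cO(e^{-2\gamma r})$ for real $r$.
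\end{proof}

Let $\Omega$ be a connected, relatively compact open subset of \eqref{sector} that meets $\arg\lambda>0$. Choose $\theta_2$ with $0<\theta_2<\min(\theta_1,\alpha_0/(2+\nu_0))$ and $\arg\lambda>-\theta_2$ on $\overline\Omega$. For small $\epsilon$ we have $(2+\nu)\theta_2<\alpha$. With $W$ as in Lemma \ref{l:split}, let
\[
H=-\Delta+W+\epsilon e^{-i\alpha}|x|^\nu .
\]
This operator is defined by its sectorial form and has compact resolvent.

\begin{lem}\label{l:general}
If $\eta$ is small enough, depending on $\Omega$, $\gamma$ and $\theta_2$, then $H-\lambda^2$ is invertible for $\lambda\in\Omega$, and $\|e_\gamma(H-\lambda^2)^{-1}e_\gamma\|\le C$ there, uniformly for small $\epsilon$.
\end{lem}

\begin{proof}
By compactness it suffices to work near a point $\lambda_0\in\overline\Omega$. The numerical range of $H$ lies in $\Im z\le\eta$, which settles the case $\arg\lambda_0>0$. Otherwise let $\kappa=|\lambda_0|$. Choose $\theta_0\in(-\arg\lambda_0,\theta_2)$ so close to $-\arg\lambda_0$ that $z_0=\kappa^2e^{-2i\theta_0}$ satisfies $\kappa\sin\theta_0+|\lambda_0^2-z_0|/(2\kappa\cos\theta_0)<\gamma$. For $z$ near $\lambda_0^2$ and small $\eta$ we then have, with a fixed $\gamma'<\gamma$,
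\begin{equation}\label{choice}
\kappa\sin\theta_0+\frac{|z-z_0|+\eta}{2\kappa\cos\theta_0}\le\gamma',\qquad\Im(e^{2i\theta_0}z)\ge2\eta .
\end{equation}

1. Let $U_\vartheta f(x)=e^{n\vartheta/2}f(e^\vartheta x)$. The operators
\[
H_\vartheta=-e^{-2\vartheta}\Delta+W(e^\vartheta x)+\epsilon e^{-i\alpha+\nu\vartheta}|x|^\nu
\]
equal $U_\vartheta HU_\vartheta^{-1}$ for real $\vartheta$. Put $\beta=\alpha/2\in(\theta_0,\pi/2)$. For $0\le\theta\le\theta_0$ we have $|\beta-2\theta|<\pi/2$ and $|\beta-\alpha+\nu\theta|<\pi/2$. So $e^{i\beta}H_\vartheta$ is a holomorphic family of m-sectorial operators of type (B) near the strip $0\le\Im\vartheta\le\theta_0$. Its semigroups are holomorphic in $\vartheta$ \cite[\S VII.4, \S IX.2]{Kato} and have norm at most $e^{\eta s}$ at time $s$. As usual in complex scaling, the spectrum, being discrete, does not depend on $\vartheta$ \cite[\S XIII.10]{RS}. Since $-\pi<(2+\nu)\theta_0-\alpha<0$, we have $\Im(e^{2i\theta_0}H_{i\theta_0})\le\eta$. By \eqref{choice}, $z\notin\sigma(H)$ and
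\begin{equation}\label{scaled}
\|(H_{i\theta_0}-z)^{-1}\|\le1/\eta .
\end{equation}

2. For $\rho>0$ put
\[
T(\rho)=\frac{\rho\sin\theta_0}{2\kappa\cos(\beta-2\theta_0)}\le\frac\rho{2\kappa\cos\theta_0}.
\]
The inequality holds because $\cos(\beta-2\theta_0)\ge\min(\cos\theta_0,\sin2\theta_0)$. We claim that, with $T=T(\rho)$, the operator $e^{-Te^{i\beta}H}\chi_\rho$ maps into the domain of $U_{i\theta_0}$, and
\begin{equation}\label{smooth}
\|U_{i\theta_0}e^{-Te^{i\beta}H}\chi_\rho\|\le\exp\big(\tfrac12\kappa\rho\sin\theta_0+\eta T\big).
\end{equation}

For $0\le s\le T$ let $Y(s)=\rho+2i\kappa e^{i(\beta-\theta_0)}(T-s)$. By the choice of $T$, the angle $\theta(s)=\arg Y(s)$ decreases from $\theta_0$ to $0$. Put
\[
k=\kappa/|Y|,\qquad\psi=\beta-2\theta,\qquad\delta=\theta_0-\theta,\qquad a=\tfrac12k\sin\delta .
\]
From $Y'/Y=-2ike^{i(\psi-\delta)}$ we get $\theta'=-2k\cos(\psi-\delta)$ and $k'=-2k^2\sin(\psi-\delta)$. Therefore $a'=k^2\cos\psi$, and
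\begin{equation}\label{ric}
4a^2\cos\psi-a'=-k^2\cos\psi\cos^2\delta,\qquad4a\sin\psi+\theta'=-2k\cos\psi\cos\delta .
\end{equation}

Let $g$ be an entire vector for the group $U_\vartheta$, and put
\[
v(s)=U_{i\theta(s)}e^{-se^{i\beta}H}g=e^{-se^{i\beta}H_{i\theta(s)}}U_{i\theta(s)}g .
\]
By step 1, $v$ is continuous on $[0,T]$. For $s>0$ it lies in the domains of $H_{i\theta}$ and of the generator of $U_\vartheta$, and
\[
v'=-e^{i\beta}H_{i\theta}v+i\theta'(x\cdot\nabla+n/2)v .
\]
Let $u=e^{-ax^2}v$; note that $a>0$ for $s>0$. Pair the equation with $e^{-2ax^2}v$ and integrate by parts. The term containing $|x|^\nu$ has a favourable sign. Using \eqref{ric}, we obtain
\begin{align*}
\tfrac12\partial_s\|u\|^2-\eta\|u\|^2&\le-\cos\psi\,\|\nabla u\|^2+(4a^2\cos\psi-a')\|xu\|^2-(4a\sin\psi+\theta')\Im\langle\nabla u,xu\rangle\\
&=-\cos\psi\,\|\nabla u-ik(\cos\delta)xu\|^2\le0 ,
\end{align*}
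where the inner product is linear in its first argument. Since $a(0)=0$ and $a(T)=\kappa\sin\theta_0/(2\rho)$, it follows that
\[
\|\chi_\rho e^{-Te^{i\beta}H}g\|\le\exp\big(\tfrac12\kappa\rho\sin\theta_0+\eta T\big)\|U_{i\theta_0}g\|.
\]
With respect to the bilinear form $(f,g)=\int fg\,dx$, the operator $H$ is its own transpose and the transpose of $U_{-i\theta_0}$ is $U_{i\theta_0}$. The entire vectors are a core for these two self-adjoint operators. Replacing $g$ by $U_{-i\theta_0}g$ and transposing proves \eqref{smooth}.

3. For $j=1,2$ let $f_j=\chi_{\rho_j}f_j$ with $\rho_j\ge1$. Put $T_j=T(\rho_j)$, $T=T_1+T_2$ and $u_j=e^{-T_je^{i\beta}H}f_j$. Then
\[
((H-z)^{-1}f_2,f_1)=e^{i\beta}\int_0^T(e^{se^{i\beta}(z-H)}f_2,f_1)\,ds+e^{Te^{i\beta}z}((H-z)^{-1}u_2,u_1).
\]
By step 2, the function $((H_\vartheta-z)^{-1}U_\vartheta u_2,U_\vartheta u_1)$ is holomorphic in $0<\Im\vartheta<\theta_0$ and continuous up to the boundary. It is constant for real $\vartheta$. So the last pairing may be evaluated at $\vartheta=i\theta_0$ and estimated by \eqref{scaled} and \eqref{smooth}. For $0\le s\le T$ we also have
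\[
|e^{se^{i\beta}z}|\le\exp\big(\tfrac12\kappa(\rho_1+\rho_2)\sin\theta_0+|z-z_0|T\big).
\]
Together with \eqref{choice}, these bounds give
\[
\|\chi_{\rho_1}(H-z)^{-1}\chi_{\rho_2}\|\le C(\rho_1+\rho_2)e^{\gamma'(\rho_1+\rho_2)} .
\]
Summing over shells of unit width completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:strip}]
Fix $\eta$ as in Lemma \ref{l:general}, so small that $\Omega$ meets $\{\Im\lambda^2>\eta\}$. In that set $(H-\lambda^2)^{-1}=\cO(1)$ locally uniformly. The operator $(-\Delta+W-\lambda^2)^{-1}$ is bounded there on every space $(1+|x|)^{-k}L^2$, as one sees by commuting it with the weight. So the resolvent identity gives
\[
e_\gamma(H-\lambda^2)^{-1}e_\gamma\longrightarrow K(\lambda):=e_\gamma(-\Delta+W-\lambda^2)^{-1}e_\gamma
\]
in norm. By Lemma \ref{l:general} and Vitali's theorem, the convergence extends locally uniformly to $\Omega$. In particular $K$ continues to $\Omega$ as a holomorphic family of compact operators.

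The operator $I+qK(\lambda)$ is invertible when $\Im\lambda^2$ is large. As in \eqref{cont}, $K(I+qK)^{-1}$ is therefore a meromorphic continuation of $e_\gamma(P-\lambda^2)^{-1}e_\gamma$ to $\Omega$. Its poles, the resonances, are the points where $I+qK$ is not invertible, and we give them the multiplicities of this family. Lemma \ref{l:BS} and Rouch\'e's theorem now show that the square roots of the eigenvalues of $H+e_\gamma qe_\gamma=-\Delta+V+\epsilon e^{-i\alpha}|x|^\nu$ in $\Omega$ converge to the resonances, with multiplicities. This also shows that the multiplicities do not depend on the choice of $W$.

Under \eqref{decay} we may take $V_2=W=0$ and $\theta_1=\pi/2$, and the multiplicities are those of \S\ref{s:mero}. The last assertion of the theorem is the case $\nu=\epsilon$, $\alpha=\pi-\epsilon$.
\end{proof}

\end{document}
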